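\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fields, Gravity and the Index:\\ Supersymmetric Saddles Are Allowable in the Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The Kontsevich--Segal--Witten (KSW) criterion \cite{KS,Witten} is a proposal for which complex metrics may enter the gravitational path integral. The superconformal index tests it sharply, because its black hole saddles are complex \cite{CCMM,CP} while its domain of convergence is known from field theory. The preface to the memorial volume for Stanley Deser \cite{preface} proves no theorem of its own, but it reports that the criterion is necessary and not sufficient for these saddles. That is the result we take up.

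The report refers to the first version of a paper by Benetti Genolini and Murthy \cite{BGM}, whose five-dimensional analysis was later withdrawn. Benetti Genolini, Janssen and Murthy \cite{BGJM} find instead that the criterion agrees with convergence of the index. They work analytically near the conformal boundary, examine the horizon, and rely on numerics in between. They also suggest that a Killing spinor might explain the agreement. Krishna and Larsen \cite{KL} independently find the same agreement; they check the volume and radial conditions at all radii, but solve the conditions on the Killing directions only asymptotically. Billiato and Esposto \cite{BE} study a different family, with complex horizon radius, in which the bulk is more restrictive than the boundary.

We prove the agreement at every point and for all form degrees. The saddles are the solutions of Chong et al \cite{CCLP} with real $a,b\in(-1,1)$, real $r\ge r_+>0$, and \cite{CCMM}
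\begin{equation}\label{family}
m=(1+a+b)q,\qquad q=-(a\pm ir_+)(b\pm ir_+)(1\pm ir_+).
\end{equation}
Put $r_\star^2=a+b+ab$ and $\sigma_j=\beta(\Omega_j-1)/2\pi i$. The convergence conditions are
\begin{equation}\label{conv}
\Re\beta>0,\qquad \Im\sigma_1>0,\qquad \Im\sigma_2>0 .
\end{equation}

\begin{theorem}\label{main}
Let $r_+^2>r_\star^2>0$, as in \cite{BGJM,KL}. The following are equivalent:
\begin{itemize}
\item[(i)] the conditions \eqref{conv} hold;
\item[(ii)] the conformal boundary is allowable;
\item[(iii)] the conformal boundary and every point of $\mathbb R^2\times S^3$ are allowable.
\end{itemize}
If some $\Im\sigma_j<0$, the criterion fails at large finite $r$. The horizon is allowable whether or not (i) holds.
\end{theorem}

\begin{theorem}\label{four}
The supersymmetric Kerr--Newman--AdS$_4$ saddle with $0<a<1$, $r_+>0$ and $r_+^2\neq a$ is allowable everywhere, boundary included, if and only if its index converges, that is, if and only if $r_+^2>a$.
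\end{theorem}

\begin{theorem}\label{counter}
The hypothesis $r_\star^2>0$ cannot be dropped. Take \eqref{family} with $r_+^2=1/2$ and $a=b$ sufficiently close to $-1$. Then \eqref{conv} holds and the conformal boundary is allowable, but the criterion fails at $r^2=7/2$.
\end{theorem}

Theorem \ref{four} proves the four-dimensional agreement reported in \cite{BGM}. Theorem \ref{counter} shows that supersymmetry alone does not explain the agreement, even when $a$, $b$ and $r_+$ are real. The idea of the proofs is that the relevant quadratic forms are polynomials in the distance from the horizon, and that every coefficient is separately positive. The argument is divided under the following five headings.

\subsection*{Fields}

A metric is allowable at a point if $\Re(\sqrt{\det g}\,\Lambda^pg^{-1})$ is positive definite on real $p$-forms for all $p$. Equivalently, it is diagonal in some real basis, with entries obeying $\sum|\arg\lambda_i|<\pi$ \cite{KS}.

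Our metrics have the form $g=g_{\theta\theta}\,d\theta^2+(f/P)\,dr^2+G$. Here $g_{\theta\theta}$ and $f$ are positive, $P$ is complex, and $G$ acts on the Killing directions. Moreover $\sqrt{\det g}$ is a positive multiple of $\beta=|\beta|e^{i\alpha}$, and we assume $|\alpha|<\pi/2$.

In the Killing directions the real tangent space is spanned by the rotations and by $i\beta\xi$, where $\xi=\partial_t+\Omega_1\partial_\phi+\Omega_2\partial_\psi$. Define the real quantities
\[
\hat\Omega_j=\frac{\Re(\beta\Omega_j)}{\Re\beta},\qquad
\hat\xi=\partial_t+\hat\Omega_1\partial_\phi+\hat\Omega_2\partial_\psi .
\]
Since $i\beta(\xi-\hat\xi)$ is a real rotation, the real tangent vectors and covectors are
\[
Y=y+i\tau e^{i\alpha}\hat\xi,\qquad \mathcal J=J+i\tau e^{-i\alpha}dt .
\]
Here $\tau\in\mathbb R$, $y$ is a real rotation, and $J$ is a real combination of $dt,d\phi,d\psi$ with $J(\hat\xi)=0$.

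For a complex number $w$ put $[w]_\pm=\Re(e^{\pm i\alpha}w)/\cos\alpha$. Then
\begin{equation}\label{pm}
[w]_+[w]_-+(\Im w)^2\sec^2\alpha=|w|^2 .
\end{equation}
For a covariant symmetric form $E$ and a contravariant one $F$,
\begin{align}
[E(Y,Y)]_-&=[E(y,y)]_--2\tau\sec\alpha\,\Im E(y,\hat\xi)-\tau^2[E(\hat\xi,\hat\xi)]_+,\label{cov}\\
[F(\mathcal J,\mathcal J)]_+&=[F(J,J)]_+-2\tau\sec\alpha\,\Im F(J,dt)-\tau^2[F(dt,dt)]_- .\label{contra}
\end{align}
We call $E$ or $F$ \emph{positive} if this real quadratic form is positive semidefinite, and \emph{strictly positive} if it is definite.

A symmetric matrix has positive definite real part exactly when its inverse does. Hence $E$ is strictly positive exactly when $E^{-1}$ is, and Hodge dual forms give equivalent KSW conditions. Now decompose a $p$-form by its legs. A $d\theta$ leg contributes a positive factor. Duality reduces the number of Killing legs to at most one. So $g$ is allowable if and only if
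\begin{equation}\label{K}
\Re(\beta P)>0,\qquad G\text{ is strictly positive},\qquad PG^{-1}\text{ is strictly positive}.
\end{equation}
With only two Killing directions, the last condition is dual to the second.

\subsection*{Gravity}

The two signs in \eqref{family} are related by complex conjugation and reversal of Euclidean time, so we take the upper one. By symmetry we take $a\ge b$. Write $h=r_+$, $x=r^2$, and
\begin{gather*}
u=a+b,\quad v=ab,\quad k=1+u,\quad s=u+v=r_\star^2,\quad n=1+s,\quad c=un,\\
S=\sin^2\theta,\quad C=\cos^2\theta,\quad p^2=a^2C+b^2S,\quad \rho^2=x+p^2,\\
\Delta_\theta=1-p^2,\quad \Xi_a=1-a^2,\quad \Xi_b=1-b^2,\quad \Pi(x)=(x+a^2)(x+b^2)(x+1).
\end{gather*}
With $m=kq$, the metric of \cite{CCLP} in the non-rotating frame is
\[
g=\rho^2\Big(\frac{x\,dr^2}{P}+\frac{d\theta^2}{\Delta_\theta}\Big)+G,\qquad
G=G_0+\frac{2q}{\rho^2}XM-\frac{q^2}{\rho^4}X^2,
\]
where
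\begin{align*}
P&=\Pi+q^2+2qv-2qkx=(q+v-kx)^2+x(x-s)^2,\\
G_0&=\frac{S}{\Xi_a}\big[(x+a^2)d\phi^2-(x+1)dt^2\big]+\frac{C}{\Xi_b}\big[(x+b^2)d\psi^2-(x+1)dt^2\big],\\
X&=\frac{S}{\Xi_a}(dt-a\,d\phi)+\frac{C}{\Xi_b}(dt-b\,d\psi),\\
\nu&=bS\,d\phi+aC\,d\psi,\qquad M=nX-\nu .
\end{align*}
In Euclidean coordinates $\det G=\beta^2P\Delta_\theta SC/(\Xi_a\Xi_b)^2$ \cite{KL}, so $\sqrt{\det g}$ is a positive multiple of $\beta$. The conformal boundary has metric $d\theta^2/\Delta_\theta+\gamma$, with $\gamma=\partial_xG_0$.

The inverse metric is known to be separable \cite{DKL}. We derive the form that we need. Introduce the vectors
\begin{gather*}
T=\partial_t+a\partial_\phi+b\partial_\psi,\qquad L=v\partial_t+b\partial_\phi+a\partial_\psi,\qquad \zeta=U(x)+qL,\\
U(x)=(x+a^2)(x+b^2)\partial_t+a(x+b^2)(x+1)\partial_\phi+b(x+a^2)(x+1)\partial_\psi .
\end{gather*}
Note that $U=x^2T+xU_1+vL$ with $U_1$ constant. Substitution gives
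\begin{gather*}
X(L)=0,\quad \nu(L)=p^2,\quad X(U)=x\rho^2,\quad \nu(U)=v(x+1)\rho^2,\\
G_0(U,\cdot)=-\Pi X,\qquad G_0(L,\cdot)=x\nu-v(x+1)X .
\end{gather*}
Therefore, for every value of $q$,
\begin{equation}\label{zeta}
G(\zeta,\cdot)=-PX .
\end{equation}
Both $X$ and $\nu$ annihilate $V=U(-p^2)$. The vectors $\zeta,L,V$ are thus orthogonal, with squared norms $-x\rho^2P$, $xp^2$ and $-\rho^2p^2\Pi(-p^2)$. It follows that
\begin{equation}\label{inverse}
\rho^2G^{-1}=-\frac{\zeta^2}{xP}+\frac{L^2}{x}+\Theta,\qquad
\Theta=\frac{L^2}{p^2}+\frac{V^2}{-p^2\Pi(-p^2)}=T^2+\gamma^{-1}.
\end{equation}
The last equality comes from letting $x\to\infty$. So $\Theta$ is $L^2/p^2$ plus the square of a real vector, and this persists at $a=b$ by continuity. Its kernel is spanned by $X$, and
\[
\vartheta:=\Theta(dt,dt)=1-\Xi_a\Xi_b/\Delta_\theta .
\]

We next record the horizon data. From now on $P'$ means $\partial_xP$ at $x=h^2$. Define
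\begin{gather*}
\delta=h^2-s,\qquad W=3\delta+2s,\qquad \kappa=2k\delta/W,\qquad \Gamma=\delta^2+h^2\kappa^2,\\
N=\delta+c-v\kappa,\qquad R=n+\kappa,\qquad \hat q=h^2(k-\kappa)-v,\\
A_a=h^2+a^2=\delta+u(1+a),\qquad A_b=h^2+b^2=\delta+u(1+b),\\
B=(h-ia)(h-ib)(h+is)=h(\delta+c)+iv\delta .
\end{gather*}
Then
\[
P'=W(\delta-ih\kappa),\qquad q=c+k\delta+ih\delta=\hat q+ihP'/W .
\]
The standard formulas for $\beta$ and $\Omega_j$ \cite{CCLP} become $\beta=2\pi B/P'$ and $\xi=\zeta(h^2)/(hB)$. Taking real parts gives
\begin{equation}\label{hat}
\Re\beta=\frac{2\pi h\delta N}{W\Gamma},\qquad \hat\xi=\frac{U(h^2)+\hat qL}{h^2N}.
\end{equation}
In particular $N\hat\Omega_1=a\delta+c-b\kappa$, so that
\begin{equation}\label{Omega}
\begin{aligned}
N(1-\hat\Omega_1)&=(1-a)(\delta+b\kappa),\\
N(1+\hat\Omega_1)&=(1+a)\big[\delta+a\kappa+u(2+2b-\kappa)\big],
\end{aligned}
\end{equation}
and likewise for $\hat\Omega_2$ with $a\leftrightarrow b$. From $q\bar B=A_aA_b(hn+i\delta)$ and $|q|^2=A_aA_b(1+h^2)$ we also obtain
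\begin{equation}\label{QI}
\begin{gathered}
Q:=[q]_-=\frac{A_aA_bR}{N},\qquad \frac{|q|^2}{Q}=\hat q+\frac{\Gamma}{R},\\
I^2:=(h\delta\sec\alpha)^2=\frac{\Gamma A_aA_b(h^2+s^2)}{N^2}.
\end{gathered}
\end{equation}
The second relation is the identity $(1+h^2)N=R\hat q+\Gamma$. All of these formulas are algebraic and do not depend on the sign of $s$.

Now assume $s>0$ and $\delta>0$, until Theorem \ref{main} is proved. Since $n=(1+a)(1+b)>1$, we have $a>0$, $b>-\frac12$ and $|b|\le a$. Hence $p\le a$ and $b^2\le\vartheta\le a^2$. Also $|v|<u$ and $k=n-v<\frac32n$. Therefore
\begin{equation}\label{basic}
0<\kappa<\tfrac23k<n,\qquad |v|\kappa<c,\qquad N>\delta .
\end{equation}
It follows that $\beta$, $\beta P'$ and $\beta P'^2$ have positive real parts:
\begin{equation}\label{three}
\Re\beta>0,\qquad \Re B>0,\qquad \Re(BP')=h\delta W(\delta+c+v\kappa)>0 .
\end{equation}

We have $2\pi\Im\sigma_j=(1-\hat\Omega_j)\Re\beta$. By \eqref{Omega}, condition (i) is therefore equivalent to
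\begin{equation}\label{micro}
\delta+b\kappa>0,\qquad\text{that is,}\qquad W+2bk>0 .
\end{equation}
Since $\kappa<n<2+2b\le2+2a$, equation \eqref{Omega} shows that (i) also implies $\hat\Omega_j>-1$. Thus (i) is equivalent to $|\hat\Omega_j|<1$ for $j=1,2$.

By \eqref{cov}, $\gamma$ is strictly positive exactly when
\[
-\gamma(\hat\xi,\hat\xi)=S(1-\hat\Omega_1^2)/\Xi_a+C(1-\hat\Omega_2^2)/\Xi_b>0 .
\]
This proves (i)$\Leftrightarrow$(ii), in agreement with \cite{BGJM,KL}. If $\hat\Omega_1>1$, then $G/x\to\gamma$ is not positive near $\theta=\pi/2$, so the criterion fails at large finite $r$. What remains is the horizon and the implication (i)$\Rightarrow$(iii).

\subsection*{Horizon}

This part does not use (i). Let $G_h$ be the restriction of $G$ to the rotations at $x=h^2$.

\begin{lemma}\label{hor}
For $0<\theta<\pi/2$, $G_h$ is strictly positive.
\end{lemma}

\begin{proof}
By \eqref{inverse}, $\rho^2G_h^{-1}$ is the real form $\Theta+L^2/h^2$, restricted to covectors that annihilate $\xi$. The condition $\mathcal J(\xi)=0$ reads $P'L(J)/W+\tau e^{-i\alpha}B=0$, so $\tau^2=\Gamma L(J)^2/|B|^2$. Then \eqref{contra} equals
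\[
\Theta(J,J)+\frac{L(J)^2}{h^2}\Big(1-\frac{\Gamma(h^2\vartheta+v^2)}{A_aA_b(h^2+s^2)}\Big).
\]
If $L(J)=0$ and $J\ne0$, this is positive, because $X(\hat\xi)\neq0$ keeps $J$ out of the kernel of $\Theta$. Otherwise we use $\Theta\ge L^2/a^2$ and $h^2\vartheta+v^2\le a^2A_b$. It then suffices that $h^2A_a^2>a^4\Gamma$.

Now $A_a=\delta+s+a^2>\delta+a^2\kappa$ by \eqref{basic}, and $h^2\kappa>\frac23\delta$. Hence
\[
h^2A_a^2>a^4h^2\kappa^2+\tfrac43a^2\delta^2>a^4\Gamma .\qedhere
\]
\end{proof}

At the horizon, the metric on the normal plane is $1/P'$ times a positive form. It contributes two angles, both equal to $\alpha_0=-\arg P'\in(0,\pi/2)$, and $\alpha=\alpha_0+\arg B$.

By Lemma \ref{hor}, $G_h$ is diagonal in a real basis, with angles $\alpha_1\ge\alpha_2$ within $\pi/2$ of $\alpha$. On a real rotation annihilated by $X$, $G_h$ is real and positive, so $\alpha_1\ge0\ge\alpha_2$. The determinant of $G_h$ is a positive multiple of $B^2$, so $\alpha_1+\alpha_2=2\arg B$. The KSW sum is therefore
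\[
2\alpha_0+\alpha_1-\alpha_2=2\alpha-2\alpha_2<\pi .
\]
At $\theta=0,\pi/2$ one of $\alpha_1,\alpha_2$ vanishes. The sum is then $2\alpha_0+2|\arg B|$, which is less than $\pi$ by \eqref{three}. So the whole horizon is allowable.

\subsection*{Bulk}

Assume (i), and put $z=x-h^2>0$. The first condition in \eqref{K} follows from \eqref{three}, because $P=zP'+z^2(3h^2+1+a^2+b^2)+z^3$. For the other two we expand
\begin{equation}\label{poly}
\rho^4G=E_0+zE_1+z^2E_2+z^3\gamma,\qquad
\rho^2PG^{-1}=F_0+zF_1+z^2F_2+z^3\gamma^{-1}.
\end{equation}
The second expression is a polynomial because, by \eqref{inverse},
\begin{equation}\label{PH}
\rho^2PG^{-1}=\rho^2\Pi G_0^{-1}+(q^2+2qv-2qkx)\Theta-2qL(kL+xT+U_1).
\end{equation}

The leading coefficients in \eqref{poly} are strictly positive. This includes the axes, in the frames built from $\partial_\phi/\sin\theta$ and $\partial_\psi/\cos\theta$. It is therefore enough to show that the other six coefficients are positive for $0<\theta<\pi/2$, since positivity extends to the axes by continuity. Below, $\rho^2$ and $G_0$ are evaluated at $x=h^2$ unless they are being differentiated.

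Four of the six coefficients are immediate:
\begin{itemize}
\item $E_0$ annihilates $\xi$ and restricts to $\rho^4G_h$, so Lemma \ref{hor} applies.
\item $E_2=G_0+2\rho^2\gamma$ is real and positive on rotations, and $E_2(\hat\xi,\hat\xi)<0$ because $|\hat\Omega_j|<1$.
\item $F_0=-(P'\beta\xi/2\pi)^2$ is positive by \eqref{three}, since $\beta\xi$ is imaginary on every $\mathcal J$.
\item $F_2$ comes only from the first term of \eqref{PH}. It equals
\[
(\rho^2+A_a+A_b)\gamma^{-1}+\frac{\Xi_a^2}{S}\partial_\phi^2+\frac{\Xi_b^2}{C}\partial_\psi^2 .
\]
\end{itemize}

For $E_1$ and $F_1$ we need three bounds on $N$:
\begin{equation}\label{Nbounds}
N\le2A_b\le2\rho^2;\qquad N>a\ \ (b\ge0);\qquad N\ge\delta+c>a^2\Xi_b\ \ (b\le0).
\end{equation}
The first follows from $N=(1+a)A_b-a(\delta+b\kappa)$ and \eqref{micro}. The second follows from $N>n(u-v)\ge a$. For the third, \eqref{micro} and $k\ge n\ge2a^2(1+b)$ give
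\[
\delta+(1+b)s\ge W/4>|b|k/2\ge|b|a^2(1+b),
\]
and we add $(1+b)a^2$ to both sides, using $c=(1+b)(s+a^2)$. In all cases $N>a^2\Xi_b$.

\begin{lemma}
$E_1$ is positive.
\end{lemma}

\begin{proof}
We have $E_1=D+2qXM$, where $D=\rho^2(2G_0+\rho^2\gamma)$ is real. Write $X_0,M_0,\nu_0$ for the values of $X,M,\nu$ on $\hat\xi$. By \eqref{hat},
\[
NX_0=\rho^2,\qquad NM_0=c+k\delta+\kappa p^2,\qquad |\nu_0|<1 .
\]
The Cauchy--Schwarz inequality, with $b^2\Xi_a\le a^2\Xi_b$, gives
\[
\nu(y)^2\le \frac{a^2\Xi_b\,\rho^2}{A_aA_b}\,G_0(y,y).
\]
Since $R<2n$ and $N>a^2\Xi_b$, we get $D(y,y)\ge Q\nu(y)^2/n$. Then \eqref{cov} is at least
\begin{multline*}
\frac Qn\big(n^2X(y)^2+M(y)^2\big)-2\tau I\big(M_0X(y)+X_0M(y)\big)\\
-\tau^2\big(D(\hat\xi,\hat\xi)+2[q]_+X_0M_0\big).
\end{multline*}
Minimize over $X(y)$ and $M(y)$, and use \eqref{pm}. The result is $\tau^2\mathcal E$, where
\[
\mathcal E=-D(\hat\xi,\hat\xi)-2X_0M_0\frac{|q|^2}{Q}-\frac{I^2\nu_0^2}{nQ}.
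\]

To evaluate $\mathcal E$, apply \eqref{zeta} with the real charge $\hat q$ in place of $q$, and denote the resulting objects by $\hat G,\hat P,\hat\zeta$. Differentiate $\rho^4\hat G(\hat\zeta,\hat\zeta)=-x\rho^6\hat P$, using $X(\partial_xU)=x+\rho^2$. This gives
\[
\big(\partial_x(\rho^4\hat G)\big)(\hat\zeta,\hat\zeta)=-\rho^4\big(x\rho^2\,\partial_x\hat P-p^2\hat P\big).
\]
At $x=h^2$ we have $\hat P=h^2\Gamma$, $\partial_x\hat P=W\Gamma/\delta$ and $\hat\zeta=h^2N\hat\xi$. Since $W=\delta+2h^2$, we find
\[
-D(\hat\xi,\hat\xi)-2\hat qX_0M_0=\frac{\rho^4\Gamma}{N^2}\Big(1+\frac{2\rho^2}{\delta}\Big).
\]
By \eqref{QI}, all three terms of $\mathcal E$ now contain the factor $\Gamma$:
\begin{equation}\label{E}
\frac{N^2R}{\Gamma\rho^2}\,\mathcal E
=R\rho^2\Big(1+\frac{2\rho^2}{\delta}\Big)-2(c+k\delta+\kappa p^2)-\frac{(h^2+s^2)N\nu_0^2}{n\rho^2}.
\end{equation}

Put $w=\rho^2-\delta=s+p^2\ge u(1+b)>u/2$. The first term of \eqref{E} is $(n+\kappa)(3\delta+5w+2w^2/\delta)$. We have
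\[
\kappa(3\delta+5w)\ge\kappa W+2\kappa p^2=2k\delta+2\kappa p^2,\qquad 2c<4nw .
\]
So the first two terms together exceed $n(3\delta+w+2w^2/\delta)\ge2\delta+3w>2\rho^2$. The last term is at most $2h^2$ in magnitude, by $h^2+s^2\le nh^2$ and \eqref{Nbounds}. Hence $\mathcal E>0$.
\end{proof}

\begin{lemma}
$F_1$ is positive.
\end{lemma}

\begin{proof}
Write $\Theta_J=\Theta(J,J)$, $L_J=L(J)$ and $T_J=T(J)$. From \eqref{inverse},
\[
F_1=P'\Big(\Theta+\frac{L^2}{h^2}\Big)-\frac{2\zeta\,\partial_xU}{h^2}+\frac{\zeta^2}{h^4}.
\]
Because $J(\hat\xi)=0$, we have $U(J)=-\hat qL_J$. It follows that $\zeta(J)=ihP'L_J/W$ and $\partial_xU(J)=h^2T_J-(k-\kappa)L_J$. Using $2k-\kappa=2h^2\kappa/\delta$, we obtain
\[
F_1(J,J)=P'\Big(\Theta_J-\frac{2ih}{W}L_JT_J\Big)+\frac{2\Gamma}{\delta}L_J^2 .
\]
Since $\beta P'=2\pi B$, equation \eqref{hat} gives $[F_1(J,J)]_+=W\Gamma\Phi/(\delta N)$, where
\[
\Phi=(\delta+c)\Theta_J+\frac{2v\delta}{W}L_JT_J+\frac{2N}{W}L_J^2 .
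\]

For the other entries we use \eqref{PH}, which shows that $F_1$ is the real form $\partial_x(\rho^2\Pi G_0^{-1})$ minus $2q(k\Theta+LT)$. Put
\[
\ell=k\vartheta+v,\qquad \Lambda=(1-\vartheta)N+n\ell .
\]
Then \eqref{contra} equals $W\Gamma\Phi/(\delta N)+4\tau I\mathcal M+\tau^2\mathcal N$, with
\begin{align*}
\mathcal M&=k\Theta(J,dt)+\tfrac12L_J+\tfrac12vT_J,\\
\mathcal N&=(1-\vartheta)\big(A_aA_b+\rho^2(A_a+A_b)\big)+2Q\ell
\ \ge\ \frac{2A_aA_b}{N}(\Lambda+\kappa\ell).
\end{align*}
If $\Lambda\ge0$, then $2W(\Lambda+\kappa\ell)/\delta\ge6\Lambda+4k\ell$. By \eqref{QI}, it therefore suffices to prove that $\Lambda\ge0$, $\Phi\ge0$, $6\Lambda+4k\ell>0$, and
\begin{equation}\label{goal}
(6\Lambda+4k\ell)\,\Phi\ge4(h^2+s^2)\mathcal M^2 .
\end{equation}

Since $\hat\xi$ is timelike for $\gamma$, we have $\gamma^{-1}(J,J)\ge0$, and so $T_J^2\le\Theta_J$. Writing $\Theta$ as the sum of two squares in \eqref{inverse} gives
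\[
\big(k\Theta(J,dt)+\tfrac12L_J\big)^2\le\big(k\ell+\tfrac14p^2\big)\Theta_J,\qquad k\ell+\tfrac14p^2\ge0 .
\]
Now use $(y_1+y_2)^2\le\frac32y_1^2+3y_2^2$ in $\mathcal M$, and complete the square in $L_J$ in $\Phi$. We find
\begin{equation}\label{MPhi}
4\mathcal M^2\le\big(6k\ell+\tfrac32a^2+3v^2\big)\Theta_J,\qquad
\Phi\ge\Big(\delta+c-\frac{v^2\delta}{6N}\Big)\Theta_J ,
\end{equation}
where the first bracket is nonnegative. Note also that $h^2+s^2=\delta+sn$.

Suppose first that $b\le0$. Then $v^2\delta/(6N)\le n|v|=c-sn$, so $\Phi\ge(h^2+s^2)\Theta_J$. It is enough to show that
\[
\Lambda\ge0,\qquad 6\Lambda-2k\ell>\tfrac94a^2,
\]
because $\frac94a^2\ge\frac32a^2+3v^2$. Both expressions are affine in $\vartheta\in[b^2,a^2]$, so we check the endpoints. At $\vartheta=b^2$ we have $\ell=bu(1+b)\le0$, and \eqref{Nbounds} gives
\[
\Lambda\ge\Xi_b(\delta+c)+b(1+b)c\ge(1+b)(\delta+c)>\tfrac38a^2 .
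\]
At $\vartheta=a^2$ we have $\ell=au(1+a)>0$, so $\Lambda>0$. Using $N\ge c$ and $2k<3n$,
\[
6\Lambda-2k\ell\ge6\Xi_ac+3n\ell=n(s+a^2)(6-3a)>3a^2 .
\]

Suppose next that $b>0$. Then $\ell$ and $\Lambda$ are positive. Also $N>a>v^2$, and $c\ge\frac23sn$ because $v\le u/2$. Hence $\Phi\ge\frac23(h^2+s^2)\Theta_J$. Finally, $k^2\ge4a$ gives
\begin{align*}
\tfrac23(6\Lambda+4k\ell)-6k\ell&=4(1-\vartheta)N+\big(\tfrac23k+4v\big)\ell\\
&\ge4(1-\vartheta)a+\tfrac23k^2\vartheta+4v^2\ \ge\ \tfrac83a+4v^2 .
\end{align*}
This exceeds $\frac32a^2+3v^2$, so \eqref{goal} follows from \eqref{MPhi}.
\end{proof}

All three conditions in \eqref{K} now hold for $r>r_+$, and the horizon was treated above. This completes the proof of Theorem \ref{main}.

\subsection*{Beyond}

\begin{proof}[Proof of Theorem \ref{four}]
We reuse the notation, now with $\Xi=1-a^2$, $\Delta_\theta=1-a^2C$, $\Sigma=r^2+a^2C$ and $\delta=h^2-a$. The saddle \cite{CP} is $g=\Sigma(dr^2/P+d\theta^2/\Delta_\theta)+G$, where
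\begin{gather*}
P=(r^2-a)^2+\big((1+a)r-q\big)^2,\qquad q=(1+a)h+i\delta,\\
\Sigma G=-PX^2+\frac{\Delta_\theta S}{\Xi^2}\big((r^2+a^2)d\phi-a(r^2+1)dt\big)^2,\qquad
X=\frac{\Delta_\theta\,dt-aS\,d\phi}{\Xi}.
\end{gather*}
With $P'=\partial_rP(h)=2\delta\big(2h-i(1+a)\big)$, the potentials are
\[
\beta=\frac{4\pi(h^2+a^2)}{P'},\qquad \Omega=1-\frac{(1-a)\delta}{h^2+a^2}>0 .
\]
Thus $\Re\beta(1-\Omega)>0$ always, and the index converges exactly when $\delta>0$. If $\delta<0$, then $\Omega>1$ and the boundary is not allowable.

Let $\delta>0$, so that $0<\Omega<1$, and expand in $z=r-h$. We have $\Re\beta>0$ and $\beta P'>0$, and the higher coefficients of $P$ are positive. So $\Re(\beta P)>0$.

The coefficients of $z^2,z^3,z^4$ in $\Sigma G$ are those of
\[
\frac{\Sigma}{\Xi}\big[(r^2+a^2)S\,d\phi^2-(r^2+1)\Delta_\theta\,dt^2\big].
\]
They are strictly positive, because $\Omega<1$ and $S\le\Delta_\theta$. The last of them is the boundary form. The constant term is a positive multiple of $(d\phi-\Omega\,dt)^2$, which is positive. The linear term is
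\[
-P'X^2+\frac{4h\Delta_\theta S(h^2+a^2)}{\Xi^2}(d\phi-\Omega\,dt)(d\phi-a\,dt).
\]
Insert it in \eqref{cov} with $y=\eta\,\partial_\phi$ and minimize over $\tau$, using \eqref{pm} and $[P']_+=|P'|^2/\Re P'$. The result is at least
\[
\frac{4hS\eta^2}{\Xi^2}\big(\Delta_\theta(h^2+a^2)-\delta a^2S\big)\ge0 .
\]
So $G$ is strictly positive for $z>0$. On the horizon the angles are $\alpha,\alpha,0,0$, and $2|\alpha|<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Return to five dimensions, set $a=b$ and $h^2=\frac12$, and let $a\to-1$. Then
\begin{gather*}
k\to-1,\quad n,c\to0,\quad \delta\to\tfrac32,\quad W\to\tfrac52,\quad \kappa\to-\tfrac65,\quad N\to\tfrac{27}{10},\\
q\to\tfrac32(-1+ih),\qquad \tan\alpha\to\tfrac1{3h}.
\end{gather*}
By \eqref{hat} and \eqref{Omega}, $\Re\beta>0$ near the limit and $(1-\hat\Omega_j^2)/\Xi_a\to\frac19$. Hence $|\hat\Omega_j|<1$ for $a$ close to $-1$. So \eqref{conv} holds and the boundary is allowable.

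Take $x=\frac72$ and $y=\eta\,\Xi_a(\partial_\phi+\partial_\psi)$. In the limit,
\begin{gather*}
\rho^2=\tfrac92,\quad X(y)=\eta,\quad M(y)=0,\quad G_0(y,y)=0,\\
X(\hat\xi)=\tfrac59,\quad M(\hat\xi)=-1,\quad G_0(\hat\xi,\hat\xi)=-\tfrac32,\\
[q]_+=-2,\quad [q^2]_-=-\tfrac38,\quad [q^2]_+=\tfrac{21}8 .
\end{gather*}
The term $G_0(y,\hat\xi)$ is real and drops out of \eqref{cov}. Therefore
\[
[\rho^4G(Y,Y)]_-\ \to\ \frac38\,\eta^2+\frac{17}2\sqrt{\frac{11}{18}}\;\eta\tau+\frac{572}{27}\,\tau^2 .
\]
The determinant of this form is $-\frac{99}{32}$. So $G$ is not positive for $a$ close to $-1$, and \eqref{K} fails.
\end{proof}

All three theorems concern the real radial contour used in \cite{BGM,BGJM,KL}. Kolanowski and Marolf \cite{KM} stress that allowability depends on the contour, and we have not shown that the violation in Theorem \ref{counter} survives its deformation. Nor do we address complex rotation parameters, unequal electric charges, or whether an allowable saddle actually contributes to the path integral.

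\end{document}
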